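# Duplication alone can produce power laws with exponents below 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Can a network that only copies its existing interactions develop a power-law degree distribution with exponent below 2? Chung, Lu, Dewey and Galas argued that partial duplication with retention probability $p$ does so, with an exponent $\beta$ satisfying $p(\beta-1)=1-p^{\beta-1}$. Their theorem fails as stated because isolated vertices accumulate, and the rigorous results that recover their exponent add edges that are not inherited. We prove that no such edges are needed. It is enough that every copy keep at least one edge of its parent. For $p<0.567\ldots$ the degree distribution then converges almost surely, at a polynomial rate, to a law with $\pi_k\sim Ak^{-\beta}$. For larger $p$, every fixed degree has vanishing frequency. The limit is independent of the starting graph, and the exponent is also independent of how isolated copies are prevented. The result extends to mixtures of full and partial duplication and to random retention probabilities.

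---

A duplicated gene begins with the interactions of its parent and then loses some of them. The partial duplication model [1,2] describes this by copying a uniformly chosen vertex and keeping each edge of the copy with probability $p$. The main theorem of Chung, Lu, Dewey and Galas [1] asserts that the resulting graph has a power law whose exponent solves

$$p(\beta-1)=1-p^{\beta-1}.\tag{1}$$

Let $p_*=0.567143\ldots$ solve $pe^p=1$. Equation (1) has a root $\beta>1$ exactly when $p<p_*$, and this root is below 2 when $p>1/2$. Such exponents are reported for biological networks, and they are the main motivation of [1].

The argument in [1] assumes that a limiting power law exists, and this assumption is false [3,4]. For $p\le p_*$ almost all vertices are isolated. For $p>p_*$ each fixed positive degree has vanishing frequency.

Two remedies have been studied. The first discards isolated copies [5]. Jordan [6] proved that the remaining degree distribution converges in probability when $p<1/e$, and Jacquet, Turowski and Szpankowski [7] found its exact tail. The exponent differs from (1) and exceeds 2. The second remedy adds edges that are not inherited, either to random vertices [3] or to the parent [8,9]. The strongest result of this kind known to us is due to Dey, Maitra, Manthripragada and Terlov [10]. With a link to the parent and $p<p_*$, they prove convergence in probability to a law whose tail sums are asymptotic to a multiple of $k^{1-\beta}$, with $\beta$ as in (1).

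These results leave open whether duplication by itself can give an exponent below 2. We show that it can, and that (1) is correct for every $p<p_*$, once a copy that would lose all its edges is made to keep some (Table I).

**Table I.** Rigorous results for partial duplication.

| Variant | All edges inherited? | Degree distribution | References |
|---|---|---|---|
| Isolated copies kept | yes | no limiting power law | 3, 4 |
| Isolated copies discarded | yes | $p<1/e$: limit in probability, exponent above 2 | 6, 7 |
| Copies linked to the parent | no | $p<p_*$: limit in probability, tail sums follow (1) | 10 |
| Isolated copies repaired | yes | $p<p_*$: almost sure limit with a rate, individual frequencies follow (1) | this paper |

The results in the first three rows rest on a closed recurrence for the expected degree counts. Barbour and Lo [11] point out that such an approach requires the chance of keeping a given edge to be independent of the degree of the parent. That fails here: a vertex of degree 1 always passes on its edge, while a hub does so with probability about $p$. The growth of a degree therefore depends on the degrees of the neighbors. Our main task is to show that this dependence dies out.

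## Duplication with Repair

Fix $p>0$ and a random variable $P$ with values in $[p,1]$ and $\Pr(P<1)>0$. Partial duplication is the case $P\equiv p$. The mixed model of [1] has $P=p$ with probability $q$, and $P=1$ otherwise.

Start from any finite graph with $n_0$ vertices, none isolated. Write $d(v)$ for the degree of $v$. The graph $G_{n+1}$ is obtained from $G_n$ as follows.

1. Choose a parent $u$ uniformly, and let $k=d(u)$.
2. Draw a fresh value of $P$, and put each neighbor of $u$ in a set $B$ independently with probability $P$.
3. Choose a *repair set* $R$ among the remaining neighbors of $u$. The law of $|R|$ may depend on $k$, $P$ and $|B|$. Given its size, $R$ is uniform.
4. Join a new vertex $u'$ to $B\cup R$.

Let $Y_k=|B\cup R|$. We require of the repair rule that

$$Y_k\ge1,\qquad \Pr(Y_k=1)>0\ \text{ for every }k,\qquad \sup_k \mathrm E|R|^2<\infty .$$

Here are three admissible rules.

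- *Redrawing.* If $B$ is empty, repeat the thinning until it is not. This conditions each copy in the model of [1] to be non-isolated.
- *The one-edge rule.* If $B$ is empty, restore one uniformly chosen edge.
- *Protection.* One uniformly chosen edge of the parent is exempt from loss.

Every edge of a copy comes from its parent. As in [1], $G_n$ is therefore a subgraph of a graph obtained from the starting graph by full duplications, and the chromatic number is conserved.

## The Degree Distribution

Let $N_k(n)$ be the number of vertices of degree $k$ in $G_n$.

**Theorem 1.** *Consider partial duplication with any admissible repair rule. If $0<p<p_*$, let $\beta>1$ solve (1). There are a probability distribution $\pi$ and constants $A,c>0$, none depending on the starting graph, such that almost surely*

$$\sum_{k\ge1}\left|\frac{N_k(n)}n-\pi_k\right|=O(n^{-c}),\qquad\text{and}\qquad \pi_k\sim Ak^{-\beta}\quad(k\to\infty).\tag{2}$$

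*In particular, $N_k(n)\sim Ank^{-\beta}$ whenever $k\to\infty$ with $k\le n^{c/(2\beta)}$, and $1<\beta<2$ for $\frac12<p<p_*$. If $p_*\le p<1$, then $N_k(n)/n\to0$ almost surely for every $k$.*

For general $P$, put

$$\alpha=\mathrm EP,\qquad \psi(z)=\alpha z+\mathrm EP^z .$$

On the real line $\psi$ is strictly convex, with $\psi(0)=1$ and $\psi'(0)=\alpha+\mathrm E\log P$. If $\psi'(0)<0$, there is a unique $\kappa>0$ with $\psi(\kappa)=1$, and $\psi'(\kappa)>0$.

**Theorem 2.** *If $\psi'(0)<0$, then (2) holds for every admissible repair rule, with $\beta=1+\kappa$. The limit $\pi$ is the unique probability distribution satisfying*

$$(1+\alpha k)\pi_k=\alpha(k-1)\pi_{k-1}+\sum_{j\ge k}\pi_j\Pr(Y_j=k),\qquad k\ge1.\tag{3}$$

*If $\psi'(0)\ge0$, then $N_k(n)/n\to0$ almost surely for every $k$.*

For the mixed model, $\psi(\beta-1)=1$ becomes

$$\beta(1-q)+pq(\beta-1)=1-qp^{\beta-1},$$

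which is the equation of Theorem 2 in [1]. The limit exists exactly when $1-q+pq<q\log(1/p)$.

Recurrence (3) lets degrees grow as if no repair took place. The next theorem explains why this gives the right answer.

**Theorem 3.** *If $\psi'(0)<0$, there is $c>0$ such that almost surely all but $O(n^{1-c})$ vertices of $G_n$ have only neighbors of degree greater than $n^c$.*

For the proofs we let every vertex duplicate at rate 1 in continuous time. This gives a process $G(t)$ that passes through the graphs $G_n$. Its size $n(t)$ is a Yule process, so $e^{-t}n(t)\to W>0$ almost surely and $\mathrm E|e^{-t}n(t)-W|=O(e^{-t/2})$.

We write $\mathcal D$ for the generator of $G(t)$ and call its values drifts. All functions used below are bounded by polynomials in $n(t)$, so Dynkin's formula applies. Constants $c>0$ depend only on the law of $P$ and the repair rule. Constants $C$ may also depend on the starting graph unless we say otherwise. Both may change from line to line.

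Say that a vertex is *hit* when it belongs to a repair set. Let $\rho_k=\mathrm E|R|$ for a parent of degree $k$, and let $\rho=\sup_k\rho_k$. Define

$$r(w)=\frac{\rho_{d(w)}}{d(w)},\qquad h(v)=\sum_{w\sim v}r(w),\qquad s(w)=\sum_{v\sim w}\frac1{d(v)} .$$

Thus $h(v)$ is the rate at which $v$ is hit, and $d(v)$ increases at rate $\alpha d(v)+h(v)$. We call $s(w)$ the *load* of $w$. Note that

$$\sum_w s(w)=n(t),\qquad s(w)\le d(w),\qquad r(w)s(w)\le\rho,\qquad h(v)\le\min\{d(v),\rho s(v)\}.$$

The total effect of hits is measured by

$$H=\sum_v\frac{h(v)}{d(v)}=\sum_w r(w)s(w).$$

Let $X_t$ be the Markov chain on $\{1,2,\dots\}$ with generator

$$\mathcal LF(k)=\alpha k\,[F(k+1)-F(k)]+\mathrm EF(Y_k)-F(k).$$

It is irreducible and non-explosive, and (3) is its balance equation. The degree counts of the graph satisfy

$$\mathcal D\sum_vF(d(v))=\sum_v(\mathcal LF+F)(d(v))+\sum_vh(v)\,[F(d(v)+1)-F(d(v))].\tag{4}$$

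The last sum is what prevents the recurrence from closing.

We also follow a marked vertex $\xi_t$, a device used for duplication graphs in [6,11]. All vertices duplicate as before. In addition, at rate 1, the marked vertex is duplicated and the mark moves to the copy. Write $\mathrm Q_v$ for probability and expectation in this process when the mark starts at $v$, and put $D_t=d(\xi_t)$.

For a nonnegative function $\Phi$ of the history and of a line of descent, the standard many-to-one formula reads

$$\mathrm E\sum_{v\in G(t)}\Phi(\text{line of }v)=e^t\sum_{v\in G(0)}\mathrm Q_v[\Phi(\text{marked line})].\tag{5}$$

Indeed, a given history with a given line has the same jump rates in both descriptions, and the extra clock multiplies its density by $e^{-t}$.

We need four lemmas, which are proved in the end notes. The first holds for all parameters.

**Lemma 1.** *For $0<x<1$, put $\gamma_x=1-x(1-\alpha)-\alpha^x>0$.*

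*(a) For each vertex $w$, with $w'$ denoting a random copy of $w$,*

$$\mathcal D\,s(w)^x+\mathrm E\,s(w')^x\le(1-\gamma_x)s(w)^x+(r(w)s(w))^x .$$

*(b) Declare some vertices clean at time 0. Let each copy inherit the status of its parent, and let a vertex cease to be clean when it is hit. Let $m(w)$ be the sum of $1/d(v)$ over the clean neighbors $v$ of $w$. Then*

$$\mathcal D\sum_wm(w)^x\le(1-\gamma_x)\sum_wm(w)^x .$$

*(c) $\mathrm E\sum_{w\in G(t)}s(w)^2\le Ce^{(2-\alpha/2)t}$.*

When $\psi'(0)<0$, we fix $\varepsilon\in(0,1)$ with $\psi(\varepsilon)<1$.

**Lemma 2.** *Suppose $\psi'(0)<0$, and let $\sigma$ be the first time that $D_t=1$. With constants independent of the starting graph,*

$$\mathrm Q[D_t^\varepsilon]\le CD_0^\varepsilon,\qquad \mathrm Q\Big(\sup_{t\le u\le t+1}D_u>\Lambda\Big)\le CD_0^\varepsilon\Lambda^{-\varepsilon},\qquad \mathrm Q(\sigma>t)\le CD_0^\varepsilon e^{-ct}.$$

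The next lemma is the central step.

**Lemma 3.** *If $\psi'(0)<0$, then $\displaystyle\int_T^\infty e^{-t}\,\mathrm EH(t)\,dt\le Ce^{-cT}$.*

We use the notation $\pi_{\le j}$, $\pi_{>j}$, $N_{\le j}$ and $N_{>j}$ for sums over the indicated degrees.

**Lemma 4.** *(a) $\Pr_k(X_t\le j)\le je^{2t/p}/k$.*

*(b) If $\psi'(0)<0$, then $X$ has a stationary law $\pi$, with $\pi_k\sim Ak^{-1-\kappa}$ for some $A>0$. Moreover,*

$$|\Pr\nolimits_k(X_t\le j)-\pi_{\le j}|\le Ck^\varepsilon e^{-ct}.$$

*(c) If $\psi'(0)\ge0$ and the one-edge rule is used, then $\Pr_k(X_t\le j)$ is nonincreasing in $k$ and tends to 0 as $t\to\infty$.*

**Proof of Theorem 2:**

Suppose first that $\psi'(0)<0$. We use a backward martingale for the degree counts, as in [10]. Fix $j\ge1$ and $0<\ell<T$. For $T-\ell\le t\le T$, set

$$F_t(k)=\Pr\nolimits_k(X_{T-t}\le j),\qquad Z_t=e^{-t}\sum_{v\in G(t)}F_t(d(v)).$$

Then $Z_T=e^{-T}N_{\le j}(T)$. With $\Gamma=je^{2\ell/p}$, Lemma 4(a) gives $|F_t(k+1)-F_t(k)|\le\Gamma/k$.

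Since $\partial_tF_t=-\mathcal LF_t$, identity (4) shows that the drift of $Z_t$ is at most $\Gamma e^{-t}H(t)$ in absolute value. A duplication of $u$ changes $Z_t$ by at most $e^{-t}(1+\Gamma s(u))$. By Lemma 1(c), the martingale part $\mathcal M$ of $Z_T-Z_{T-\ell}$ therefore satisfies

$$\mathrm E\mathcal M^2\le\int_{T-\ell}^Te^{-2t}\,\mathrm E\sum_u(1+\Gamma s(u))^2\,dt\le C\Gamma^2e^{-\alpha(T-\ell)/2}.\tag{6}$$

Together with Lemma 3, this gives

$$\mathrm E|Z_T-Z_{T-\ell}|\le C\Gamma e^{-c(T-\ell)}.$$

By (5) and Lemma 2, $e^{-t}\mathrm E\sum_vd(v)^\varepsilon$ is bounded. Lemma 4(b) then yields

$$\mathrm E|Z_{T-\ell}-W\pi_{\le j}|\le Ce^{-c\ell}+Ce^{-(T-\ell)/2}.$$

Take $\ell$ to be a sufficiently small constant multiple of $T$, and pass to complements. For all $j\ge0$ we obtain

$$\mathrm E\,|e^{-T}N_{>j}(T)-W\pi_{>j}|\le C(j+1)e^{-cT}.\tag{7}$$

Let $\Delta(T)$ be the supremum over $j\ge0$ of the absolute difference in (7). Both terms in that difference are nonincreasing in $j$. For every $J\ge1$ it follows that

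$$\mathrm E\Delta(T)\le CJ^2e^{-cT}+CJ^{-\kappa}.$$

Choosing $J\approx e^{cT/3}$ gives $\mathrm E\Delta(T)\le Ce^{-c_1T}$ for some $c_1>0$.

Put $T_i=(4/c_1)\log i$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\Delta(T_i)\le i^{-2}$ for all large $i$. Degrees never decrease, so $N_{>j}(t)$ is nondecreasing in $t$. Since $T_{i+1}-T_i=O(1/i)$, we get $\Delta(t)=O(e^{-c_1t/4})$ for all large $t$.

The case $j=0$ controls $n(t)$ itself, and $W>0$. Hence, almost surely,

$$\sup_j|N_{>j}(n)/n-\pi_{>j}|=O(n^{-c_1/4}).$$

The sum in (2) is thus $O(Jn^{-c_1/4}+J^{-\kappa})$ for every $J$. Taking $J\approx n^{c_1/8}$ proves (2).

Now suppose that $\psi'(0)\ge0$. Define $F_t$ using the chain for the one-edge rule, whatever rule the graph follows. Then $F_t$ is nonincreasing by Lemma 4(c). Since $Y_k\ge\max(1,|B|)$ and $h\ge0$, identity (4) shows that $Z_t$ has nonpositive drift. Estimate (6) still holds.

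Fix $\ell$ and $\delta>0$, and let $T\to\infty$ through multiples of $\delta$. By (6), $\mathcal M\to0$ almost surely, so

$$\limsup_T e^{-T}N_{\le j}(T)\le W\Pr\nolimits_1(X_\ell\le j).$$

The right side tends to 0 as $\ell\to\infty$. For $T\le t\le T+\delta$ we have $N_{\le j}(t)\le N_{\le j}(T)+n(T+\delta)-n(T)$. Letting $\delta\to0$ gives $N_{\le j}(t)/n(t)\to0$. ∎

**Proof of Theorem 1:**

Take $P\equiv p$ in Theorem 2. Then $\psi'(0)=p+\log p$, which is negative exactly when $p<p_*$, and $\psi(\beta-1)=1$ is (1). Since $\psi(1)=2p$, we have $\kappa<1$ exactly when $p>1/2$. For $k\le n^{c/(2\beta)}$, the error $O(n^{-c})$ in (2) is $o(k^{-\beta})$. ∎

**Proof of Theorem 3:**

Let $S(t)=\sum_ws(w)^{1/2}$. Lemma 1(a) and the Cauchy–Schwarz inequality give

$$\mathcal DS\le(1-\gamma_{1/2})S+(n(t)H)^{1/2}.$$

For $0<\eta\le\gamma_{1/2}$, the drift of $e^{-(1-\eta)t}S(t)$ is thus at most $e^{-(1-\eta)t}(n(t)H(t))^{1/2}$. If $\eta$ is small, this bound has a finite expected integral over $[0,\infty)$, by Lemma 3 and Cauchy–Schwarz on unit time intervals. Adding the conditional expectation of the remaining integral produces a nonnegative supermartingale. Consequently $S=O(n^{1-\eta})$ almost surely.

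The number of vertices with a neighbor of degree at most $K$ is at most

$$N_{>K}+K\sum_{w:\,d(w)\le K}s(w)\le N_{>K}+K^{3/2}S .$$

Take $K=n^{\eta/3}$ and apply (2). ∎

## Discussion

The exponents proposed in [1] can be produced by duplication alone. For example, $p=4-2\sqrt3$ gives $\beta=3/2$ for every admissible repair rule and every starting graph. The starting graph has no influence on any of the limiting frequencies $\pi_k$, although it still fixes the chromatic number.

Redrawing an isolated copy and discarding it lead to quite different networks. At $p=1/4$, discarding gives exponent $5/2$ [6,7], whereas redrawing gives an exponent just below 5. Discarding lowers the rate at which poorly connected vertices reproduce, while repair keeps this rate the same for all vertices.

Repair also differs from linking copies to their parents. In that model the neighbors of a typical vertex have finite limiting degrees [10]. Here, by Theorem 3, they are all hubs.

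The hubs hold a substantial share of the edge ends. Suppose $\alpha<1/2$, so that $\pi$ has a finite mean $\mu$. Multiplying (3) by $k$ and summing gives $(1-2\alpha)\mu=\sum_k\pi_k\rho_k$. The number of edges $b(t)$ has drift $2\alpha b(t)+\sum_v\rho_{d(v)}$, so (7) implies $\mathrm Eb(t)\sim\mu\,\mathrm En(t)$. The expected degree sum is therefore twice what $\pi$ accounts for.

Our theorems concern the repaired process, since the corresponding statements for the unmodified process are false. We have not determined the best rate in (2), or the largest degree up to which the power law holds. Models in which the choice of parent depends on its degree also remain to be treated.

### *End note 1*

**Proof of Lemma 1:** Fix $w$ and write $s=s(w)$. Define $y$ by

$$ys=\sum_{v\sim w}\frac1{d(v)+1},$$

so that $1/2\le y\le1$. When a vertex $u$ is duplicated with neighbor set $U=B\cup R$, the load of $w$ changes by $g-l$, where

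$$g=\frac{\mathbf 1\{w\in U\}}{|U|},\qquad l=\sum_{v\sim w,\ v\in U}\frac1{d(v)(d(v)+1)} .$$

The set $U$ is nonempty and is uniform given its size. Hence $\mathrm Eg=1/d(u)$ when $u\sim w$, and $g=0$ otherwise. Each vertex $v$ falls in a set $B$ at rate $\alpha d(v)$. Summing over $u$ gives

$$\sum_u\mathrm Eg=s,\qquad\sum_u\mathrm El\ge\alpha ys.\tag{8}$$

The load of a copy of $w$ is $s(w')=I+I'$, where $I$ and $I'$ are the sums of $1/(d(v)+1)$ over $B$ and over $R$. We have $\mathrm EI=\alpha ys$ and $\mathrm EI'\le r(w)s$.

(a) Concavity and (8) give $\mathcal Ds^x\le x(1-\alpha y)s^x$. Subadditivity and Jensen's inequality give

$$\mathrm Es(w')^x\le(\alpha ys)^x+(r(w)s)^x .$$

The function $a\mapsto x(1-a)+a^x$ is strictly increasing on $(0,1]$ and equals 1 at $a=1$. Since $\alpha y\le\alpha<1$, the claim follows, as does $\gamma_x>0$.

(b) Repeat the calculation with all sums restricted to clean neighbors. The gains have total rate $m(w)$. Removing a hit vertex only increases the loss. The term $I'$ is absent, because the vertices of $R$ cease to be clean. If $m(w)=0$, it stays 0 and every copy of $w$ has $m=0$. Now sum over $w$.

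(c) Since $g\le1$ and $l\le s/2$,

$$(s+g-l)^2-s^2\le(2s+1)g-\tfrac32sl .$$

Also $\mathrm EI^2\le\alpha y^2s^2+s$, $I\le s$ and $I'\le|R|$. With (8), these bounds give

$$\mathcal Ds^2+\mathrm Es(w')^2\le\big(2-\alpha y(\tfrac32-y)\big)s^2+C(1+s)\le(2-\alpha/2)s^2+C(1+s).$$

Sum over $w$, use $\sum_ws(w)=n(t)$, and apply Gronwall's inequality. ∎

### *End note 2*

**Proof of Lemma 2:** All drifts here refer to the marked process, and no constant depends on the graph. Write $D$ and $s$ for the degree and load of the marked vertex.

By Lemma 1(a), the drift of $s^\varepsilon$ is at most $-\gamma_\varepsilon s^\varepsilon+C$. The degree increases at rate at most $\alpha D+\rho s$, and $\mathrm EY_k^\varepsilon\le k^\varepsilon\mathrm EP^\varepsilon+C$. Since $sD^{\varepsilon-1}\le s^\varepsilon$, the drift of $D^\varepsilon$ is at most

$$-(1-\psi(\varepsilon))D^\varepsilon+\rho s^\varepsilon+C .$$

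Put $V=D^\varepsilon+as^\varepsilon$ with $a=2\rho/\gamma_\varepsilon$. Then $D^\varepsilon\le V\le(1+a)D^\varepsilon$, and the drift of $V$ is at most $-c_0V+C_0$ for some $c_0,C_0>0$. This proves the first estimate. The second follows from the maximal inequality for the nonnegative supermartingale $V_u+C_0(t+1-u)$ on $[t,t+1]$.

For the third, choose $K$ with $c_0K^\varepsilon\ge2C_0$, and let $\delta=\min_{k\le K}\Pr(Y_k=1)>0$. Consider

$$V^*=(V+2C_0/\delta)\,\mathbf 1\{D\ge2\}.$$

When $D\ge2$, its drift is at most $-c_0V+C_0-(2C_0/\delta)\Pr(Y_D=1)$. This is at most $-c_0V/2$, whether $D>K$ or $D\le K$, and hence at most $-cV^*$. Therefore $e^{ct}V^*_t$, stopped at $\sigma$, is a supermartingale. Since $V^*\ge1$ before $\sigma$, the estimate follows. ∎

### *End note 3*

**Proof of Lemma 3:** We show that the marked vertex is hit only finitely often, and that the time of the last hit has an exponential tail. The scheme of repeated trials from a vertex with many leaves resembles one used in [12] for random friend trees, which correspond to the limit $P\to0$ of our model.

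Let $\tau$ be the first time that the marked vertex is hit. In Steps 1 and 2, constants do not depend on the graph.

*Step 1.* Suppose that the mark starts at one of $M$ leaves attached to the same vertex. We claim that

$$\mathrm Q(t\le\tau<\infty)\le CM^{-c}e^{-ct}.\tag{9}$$

Declare exactly these $M$ leaves clean, and put $\gamma=\gamma_{1/2}$. Lemma 1(b) gives

$$\mathrm E\sum_wm(w)^{1/2}\le M^{1/2}e^{(1-\gamma)t}.$$

Since $m(w)\le d(w)$, we have $r(w)m(w)\le\rho\,m(w)^{1/2}$. The $M$ leaves are interchangeable, so (5) yields

$$\mathrm Q\left[\frac{h(\xi_t)}{D_t};\ \tau>t\right]=\frac{e^{-t}}M\,\mathrm E\sum_wr(w)m(w)\le\rho M^{-1/2}e^{-\gamma t}.$$

Distinguish whether the degree exceeds $\Lambda$ during $[i,i+1]$. By Lemma 2,

$$\mathrm Q(i\le\tau<i+1)\le C\Lambda^{-\varepsilon}+\Lambda\rho M^{-1/2}e^{-\gamma i}.$$

Take $\Lambda=M^{1/4}e^{\gamma i/2}$ and sum over $i\ge\lfloor t\rfloor$. This proves (9).

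*Step 2.* Suppose that the mark starts at any leaf, with neighbor $w$. Fix $M$ so large that the right side of (9) at $t=0$ is at most $1/2$.

The marked vertex is duplicated at total rate 2, and $w$ at rate 1. With probability $(2/3)^{M-1}$, the marked vertex is duplicated $M-1$ times before $w$ is duplicated. On this event there has been no hit, and the mark is at one of $M$ leaves attached to $w$. Hence

$$\mathrm Q(\tau=\infty)\ge\theta:=\tfrac12(2/3)^{M-1}.$$

Let $\sigma'$ be the first time after $\tau$ at which the mark is on a leaf, with $\sigma'=\infty$ if $\tau=\infty$. By Lemma 2, $\sigma'$ is almost surely finite when $\tau$ is. Lemma 2 and (9) for a single leaf also give

$$\mathrm Q(t<\sigma'<\infty)\le\mathrm Q(t/2\le\tau<\infty)+\mathrm Q(D_u\ge2\text{ throughout }[t/2,t])\le Ce^{-ct}.$$

For a sufficiently small $\eta>0$, independent of the graph, it follows that

$$\mathrm Q[e^{\eta\sigma'};\ \sigma'<\infty]\le1-\theta/2.\tag{10}$$

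*Step 3.* Now start the mark anywhere. Let $\sigma_0=\sigma$, and let $\sigma_{i+1}$ be the first visit to a leaf after the first hit following $\sigma_i$. By Lemma 2, (10) and the strong Markov property, after decreasing $\eta$ if necessary,

$$\mathrm Q[e^{\eta\sigma_i};\ \sigma_i<\infty]\le C(1-\theta/2)^i .$$

Only finitely many $\sigma_i$ are finite, and no hit occurs after the last of them. Let $L$ be the time of the last hit, or 0 if there is none. Summing over $i$ gives $\mathrm Q[e^{\eta L}]\le C$.

Finally, let $\chi_i$ be the sum of $1/D_{t-}$ over the times $t\in[i,i+1)$ at which the marked vertex is hit. Its jumps are at most 1, and its compensator $\int_i^{i+1}h(\xi_t)/D_t\,dt$ is at most 1. Thus $\mathrm Q[\chi_i^2]\le4$. Since $\chi_i=0$ unless $L\ge i$,

$$\int_i^{i+1}\mathrm Q\left[\frac{h(\xi_t)}{D_t}\right]dt=\mathrm Q[\chi_i]\le2\,\mathrm Q(L\ge i)^{1/2}\le Ce^{-\eta i/2}.$$

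Sum over $i\ge\lfloor T\rfloor$ and apply (5). ∎

### *End note 4*

**Proof of Lemma 4:** We will use the elementary estimates

$$\mathrm E|Y_k-Pk|\le\sqrt k+\rho,\qquad\Pr(|B|<pk/2)=O(1/k).\tag{11}$$

(a) We have $\mathrm E[1/Y_k]\le2\,\mathrm E[1/(|B|+1)]\le2/(pk)$. Hence $f(k)=1/k$ satisfies $\mathcal Lf\le(2/p)f$, and $\mathrm E_k[1/X_t]\le e^{2t/p}/k$. Apply Markov's inequality.

(b) The function $f(k)=k^\varepsilon$ satisfies $\mathcal Lf\le-(1-\psi(\varepsilon))f+C$. Consider an irreducible non-explosive chain on a countable set that satisfies such an inequality with $f\ge1$ and $f\to\infty$. By [13, Theorem 6.1], it has a stationary law $\pi$ with $\sum\pi_kf(k)<\infty$, and its total variation distance from $\pi$ at time $t$, started from $k$, is at most $Cf(k)e^{-ct}$.

For the tail we use a Mellin transform, as [7] did for a different chain. Let

$$\phi(z)=\sum_k\pi_kk^z,$$

and let $z_0$ be the supremum of the real $z$ for which this series converges. Then $z_0\ge\varepsilon$. Dropping the last sum in (3) and iterating shows that $\pi_k\ge ck^{-1-1/\alpha}$, so $z_0$ is finite.

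For $f_z(k)=k^z$, the mean value inequality and (11) give

$$\mathcal Lf_z(k)=(\psi(z)-1)k^z+\omega_k(z),\qquad \omega_k(z)=O(k^{\operatorname{Re}z-1/2}),$$

locally uniformly in $\operatorname{Re}z>0$. Each $\omega_k$ is analytic.

For $0<\operatorname{Re}z<z_0$ we have $\sum_k\pi_k\mathcal Lf_z(k)=0$. To see this, apply the balance equations to $\min(k,K)^z$ and let $K\to\infty$, using domination by $Ck^{\operatorname{Re}z}$. Therefore

$$(1-\psi(z))\,\phi(z)=\Omega(z):=\sum_k\pi_k\omega_k(z),$$

and $\Omega$ is analytic for $0<\operatorname{Re}z<z_0+1/2$.

By Landau's theorem [14], a Dirichlet series with nonnegative coefficients is singular at its abscissa of convergence. Thus $\psi(z_0)=1$, so $z_0=\kappa$. Moreover, $\phi$ has a simple pole there:

$$\phi(z)\sim\frac A{\kappa-z},\qquad A=\frac{\Omega(\kappa)}{\psi'(\kappa)}>0 .$$

There is no other pole on the line $\operatorname{Re}z=\kappa$. Indeed, $\operatorname{Re}\psi(\kappa+iy)=1$ forces $P^{iy}=1$ almost surely, and then $\operatorname{Im}\psi(\kappa+iy)=\alpha y$.

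The Wiener–Ikehara theorem [14] states that if $a_k\ge0$, the series $\sum a_kk^{-\zeta}$ converges for $\operatorname{Re}\zeta>1$, and its difference from $A/(\zeta-1)$ extends continuously to $\operatorname{Re}\zeta\ge1$, then $\sum_{k\le K}a_k\sim AK$. Apply it to $a_k=\pi_kk^{\kappa+1}$. Partial summation gives

$$\pi_{>k}\sim(A/\kappa)\,k^{-\kappa}.\tag{12}$$

To pass to individual frequencies, sum (3) over degrees up to $k$:

$$\alpha k\pi_k=\sum_{j>k}\pi_j\Pr(Y_j\le k).$$

Fix $0<\delta<p$. By (11), uniformly in $j>k$ as $k\to\infty$,

$$\Pr\big(j(P+\delta)\le k\big)-o(1)\le\Pr(Y_j\le k)\le\Pr\big(j(P-\delta)\le k\big)+o(1).$$

By (12), every limit point of $\alpha k\pi_k/\pi_{>k}$ therefore lies between $\mathrm E\max\{0,1-(P+\delta)^\kappa\}$ and $1-\mathrm E(P-\delta)^\kappa$. As $\delta\to0$, both bounds tend to $1-\mathrm EP^\kappa=\alpha\kappa$. Hence $\pi_k\sim Ak^{-1-\kappa}$.

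(c) Under the one-edge rule, $Y_k=\max(1,|B|)$. Two copies of $X$ can be kept in order by using the same thinning times, the same values of $P$ and nested sets $B$, and by letting them move together once they meet. This proves monotonicity.

To rule out positive recurrence we follow the test function argument of [11]. For $f(k)=\log k+k^{-1/4}$, (11) gives

$$\mathcal Lf(k)=\psi'(0)+\big(\psi(-\tfrac14)-1\big)k^{-1/4}+O(k^{-1/2}).$$

This is positive for all $k$ beyond some $K$. Indeed, either $\psi'(0)>0$, or $\psi'(0)=0$ and strict convexity gives $\psi(-\frac14)>1$. Also, the expected absolute change of $f(X_t)$ per unit time is bounded.

Start the chain at a state $k$ with $f(k)>\max_{i\le K}f(i)$. If the hitting time of $\{1,\dots,K\}$ had finite mean, optional stopping would give $\max_{i\le K}f(i)\ge f(k)$, a contradiction. So $X$ is null recurrent or transient, and $\Pr_k(X_t\le j)\to0$. ∎
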